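\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bO}{\mathbb O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\tilde d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sym}{\operatorname{sym}}

\title{Exact minimax rates and phase transitions for latent position estimation in the generalized random dot product graph}
\author{Claude}
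\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a generalized random dot product graph on $n$ vertices with latent dimension $d$, smallest signal eigenvalue at least $\lambda$ and condition number at most $\kappa$. Yan and Levin showed that the minimax two-to-infinity risk for its latent positions is at least of order $\sqrt{\kappa(\lambda\wedge\log n)/n}$ when $\kappa\ge3d$. We show that the risk over their parameter space can be polynomially larger, and we determine it up to universal constants on both sides of a phase transition. In the positive semidefinite case the risk is of constant order for $\lambda\ll\kappa\wedge\sqrt n$. Above this threshold it is $1\wedge\sqrt{(d+\log\lambda)/\lambda}$, however large $n$ is. For indefinite signatures the threshold is $\sqrt n$. The risk is $\sqrt{(d+\log n)/\lambda}$ above it and diverges like $n^{1/4}$ below it, although for signatures $(1,q)$ with $q\ge2$ we settle only the first of these regimes. The results extend to $\kappa<d$ and to sparse graphs, and assume no incoherence.
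\end{abstract}

\section{Introduction}

A network is often analyzed by first representing its vertices as points in Euclidean space. The random dot product graph (RDPG) \cite{survey} and its generalization (GRDPG) \cite{grdpg} give this practice a statistical basis. Each vertex has a latent position, and edge probabilities are inner products of positions, indefinite ones in the case of the GRDPG. Tasks such as exact clustering need every position to be estimated well, so error is measured in the two-to-infinity norm. Upper bounds in this norm for the adjacency spectral embedding (ASE) go back to \cite{lyz,grdpg}; see also \cite{ccfm}. Xie and Xu \cite{xx} found the Frobenius minimax rate for the RDPG in fixed dimension.

Yan and Levin \cite{yl} proved the two-to-infinity lower bound
\begin{equation}\label{eq:yl}
\sqrt{\kappa(\lambda\wedge\log n)/n}
\qquad\text{when }\kappa\ge3d,\quad 3\kappa\lambda\le n,\quad \kappa=o(n).
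\end{equation}
They asked for matching upper bounds when $\kappa$ grows, and for results when $\kappa$ is small relative to $d$. The closest later work is by Tang and Cape \cite{tc}. With edge probabilities at most $\rho$, they bound the leading term of the ASE error by $\sqrt{\rho(d+\log n)/\lambda}$. Their remainder contains $n\rho^{3/2}/\lambda^2$ in the semidefinite case, and in the indefinite case they require $\lambda^2\gtrsim n\rho(d+\log n)$. Liu, Wang and Wang \cite{lww} give row-wise bounds that adapt to the variance profile, with an extra bias term and additional factors of $d$. Yan and Levin \cite{yl2} remove the dependence on coherence in a rank-one model with homogeneous noise. These results do not identify the minimax rate of the class in \cite{yl}.

In this paper we identify that rate (Theorem~\ref{thm:main}), outside the ranges listed in Section~\ref{sec:disc}. It depends on the signature, it jumps at a critical signal strength, and in the indefinite case it can tend to infinity. The bound \eqref{eq:yl} turns out to be sharp on a subclass of homogeneous graphs when the signal is strong and $d\lesssim\log n$ (Corollary~\ref{cor:hom}).

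Several ingredients come from earlier work. Perturbing one row at a time is the device of \cite{yl}, and one of our lower bounds uses the second moment method familiar from community detection \cite{mns}. For the upper bounds we use asymmetric eigendecompositions \cite{ccf,bcn}, the comparison of walk counts with a small random matrix \cite{bvh}, the reverse characteristic polynomial \cite{bcg,hl}, directional truncation \cite{cg}, and the Kadison--Singer theorem \cite{mss,br}.

\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_{2,\infty}$ for the largest row norm. Powers and absolute values of vectors are entrywise, $\one_S$ is the indicator vector of $S$, and $\sym M=(M+M^T)/2$. The letters $c,C$ denote positive universal constants, as do the constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$. In matrix identities, $O(\delta)$ is a $d\times d$ matrix of norm at most $C\delta$.

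\section{Low-rank Models and Embeddings}

Fix $p\ge1$, $q\ge0$, $d=p+q$ and $J=\diag(I_p,-I_q)$. Let $P$ be a symmetric $n\times n$ matrix with $p$ positive and $q$ negative eigenvalues, whose moduli are $\lambda_1\ge\dots\ge\lambda_d$. Write $P=U\Lambda U^T$, where $U$ has $d$ orthonormal columns and the diagonal matrix $\Lambda$ lists the positive eigenvalues first. The latent positions $x_i$ are the rows of $X=X_P=U|\Lambda|^{1/2}$, so $P=XJX^T$. The rows of $U$ are $u_i$, and $\ell_i=\|u_i\|^2$. We observe a symmetric adjacency matrix $A$ with independent entries $A_{ij}\sim\mathrm{Bern}(P_{ij})$, $i<j$.

\begin{definition}
For $\rho\in(0,1]$, let $\cP$ consist of all such $P$ with every entry in $[0,\rho]$, $\lambda_d\ge\lambda$ and $\lambda_1\le\kappa\lambda_d$. Put
\[
\dd(Y,X)=\min_{W\in\bO_p\times\bO_q}\|Y-XW\|_{2,\infty},
\qquad
\cR=\inf_{\hat X}\sup_{P\in\cP}\E\,\dd(\hat X,X_P).
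\]
\end{definition}

The class and loss of \cite{yl} are the case $\rho=1$. Estimators may be randomized. Requiring $\hat X$ to be the embedding of a member of $\cP$ changes $\cR$ by at most a factor of $2$. When $d=1$ the parameter $\kappa$ plays no role, and we set $\kappa=3$. We use the following elementary facts throughout.

\begin{observation}\label{obs}
(i) Let $P=YJ'Y^T$, where $Y$ has full column rank and $J'$ is symmetric and orthogonal with signature $(p,q)$. Then $P$ has signature $(p,q)$ and $\sigma_{\min}(Y)^2\le\lambda_d\le\lambda_1\le\|Y\|^2$. If $J'=J$ and $Y^TY$ commutes with $J$, then $\dd(Y,X_P)=0$ and the $\lambda_k$ are the eigenvalues of $Y^TY$.

(ii) We have $XX^T=|P|:=(P^2)^{1/2}$. Hence $\lambda_d\ell_i\le\|x_i\|^2\le\rho\sqrt n\wedge(n\rho^2/\lambda_d)$, and $\|x_i\|^2\le\rho$ if $q=0$.

(iii) The quantities $\|x_i\|$ and $\|x_i-x_j\|$ are $2$-Lipschitz with respect to $\dd$.
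\end{observation}

\section{Main Results}

Our lower bounds assume
\begin{equation}\label{eq:H}
\kappa\ge3d/p,\qquad 9d(\lambda\vee\rho)\le n\rho .
\end{equation}
For $\rho=1$ and large $n$, the conditions in \eqref{eq:yl} imply \eqref{eq:H}. Little is lost in \eqref{eq:H}: since $0\le\tr P\le n\rho$, the class is empty if $\kappa<d/(2p)$, or if $q=0$ and $d\lambda>n\rho$. Define the effective dimension
\[
d_\kappa=\sqrt{d(d\wedge\kappa)}\ \text{ if }q=0,\qquad d_\kappa=d\ \text{ if }q\ge1.
\]

\begin{theorem}\label{thm:lower}
Under \eqref{eq:H},
\[
\cR^2\gtrsim\rho\min\left\{1,\ \frac{\bigl(d_\kappa\wedge(\kappa\lambda)^{2/3}\bigr)+\log\bigl(2+(n\wedge\kappa\lambda/\rho)\bigr)}{\lambda}\right\}.
\]
\end{theorem}

The function $t\mapsto\log(2+t)/t$ is decreasing. So for $\rho=1$ and $3\kappa\lambda\le n$, the logarithmic term alone implies \eqref{eq:yl}. Our main theorem gives exact rates.

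\begin{theorem}\label{thm:main}
Assume \eqref{eq:H} and $d_\kappa\wedge\lambda\le(\kappa\lambda)^{2/3}$.
\begin{itemize}
\item[(a)] If $q=0$ and $\lambda\ge C(\kappa\wedge\sqrt{n\rho})$, then
$\displaystyle\cR^2\asymp\rho\min\Bigl\{1,\frac{d_\kappa+\log(2+\lambda/\rho)}{\lambda}\Bigr\}$.
\item[(b)] If $q=0$ and $\lambda\le c(\kappa\wedge\sqrt{n\rho})$, then $\cR^2\asymp\rho$.
\item[(c)] If $q\ge1$ and $\lambda\ge C(\sqrt{n\rho}+\log n)$, then
$\displaystyle\cR^2\asymp\frac{\rho(d+\log n)}{\lambda}$.
\item[(d)] If $q\ge1$, $\lambda\le\rho\sqrt n/5$, $d\le\kappa\sqrt n$, and either $p\ge2$ or $d=2$, then $\cR^2\asymp\rho\sqrt n$.
\end{itemize}
The upper bounds hold without the two assumptions in the first sentence.
\end{theorem}

\begin{proof}
The lower bounds in (a) and (c) follow from Theorem~\ref{thm:lower}. For (a) note that $\lambda/\rho\le n$. For (c) note that $d\le n\rho/\lambda\le\lambda$ and $\lambda/\rho\ge\sqrt n$. The lower bounds in (b) and (d) are proved in Appendix~\ref{app:weak}, and the estimator $\hat X=0$ attains them by Observation~\ref{obs}(ii). The upper bound in (c) is Proposition~\ref{prop:indef} below.

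In (a), every $P\in\cP$ has $\lambda_d^2\ge C\lambda_1$, because $\lambda_1\le\kappa\lambda_d\wedge n\rho$. The stated rate is nonincreasing in $\lambda$, so the upper bound follows from Proposition~\ref{prop:def} below.
\end{proof}

The condition $d_\kappa\wedge\lambda\le(\kappa\lambda)^{2/3}$ holds whenever $d_\kappa\le\kappa^2$, as one sees by treating $\lambda\le\kappa^2$ and $\lambda>\kappa^2$ separately. In particular it holds throughout the range of \eqref{eq:yl}, as does $d\le\kappa\sqrt n$.

\subsection{Illustrative Examples and Applications}

For the class of \cite{yl}, with $\rho=1$ and $\kappa\ge3d$, the order of $\cR$ is as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
signature & threshold for $\lambda$ & below & above\\
\midrule
$q=0$ & $\kappa\wedge\sqrt n$ & $1$ & $1\wedge\sqrt{(d+\log\lambda)/\lambda}$\\
$q\ge1$ & $\sqrt n$ & $n^{1/4}$ (if $p\ge2$ or $d=2$) & $\sqrt{(d+\log n)/\lambda}$\\
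\bottomrule
\end{tabular}
\end{center}
For example, take $d=2$, $\kappa=6$ and $\lambda=n^{1/3}$. Then \eqref{eq:yl} gives $\sqrt{\log n/n}$. The true rate is $n^{-1/6}\sqrt{\log n}$ for signature $(2,0)$, and $n^{1/4}$ for signature $(1,1)$. For an RDPG with $d$ and $\kappa$ fixed, all positions can be estimated consistently as soon as $\lambda\to\infty$, however slowly.

Call the class homogeneous if $\rho\asymp\kappa\lambda/n$. The matrices constructed in \cite{yl} are of this kind.

\begin{corollary}\label{cor:hom}
Let $\kappa\ge3d$, $\rho=3\kappa\lambda/n\le1$ and $\lambda\ge C(\kappa+\log n)$. Then for every signature, $\cR\asymp\sqrt{\kappa(d+\log n)/n}$.
\end{corollary}
\begin{proof}
Here $\sqrt{n\rho}=\sqrt{3\kappa\lambda}$ and $\sqrt n\le\lambda/\rho\le n$, so part (a) or (c) of Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{prop:def}
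Let $q=0$. There is a polynomial-time estimator, depending only on $d$ and $\rho$, whose loss never exceeds $2\sqrt\rho$ and which has the following property. Let $P\in\cP$ have $\lambda_d=\lambda$, and put $L=d_\kappa+\log(2+\lambda/\rho)$. If $\lambda^2\ge C_0\lambda_1$ and $\lambda\ge C_0L$ for a universal constant $C_0$, then $\E\,\dd(\hat X,X)\lesssim\sqrt{\rho L/\lambda}$.
\end{proposition}

\begin{proposition}\label{prop:indef}
For any signature, if $\lambda\ge C_0\sqrt{n\rho+\log n}$ then $\cR\lesssim\sqrt{\rho(d+\log n)/\lambda}$.
\end{proposition}

Both estimators split the vertices into three groups and compute a rough embedding inside each. They then use the edges between groups to estimate the positions and bring them into a common frame (Appendix~\ref{app:cal}). Under the hypotheses of Proposition~\ref{prop:def}, $\|A-P\|$ may be far larger than $\lambda$, so there the rough embedding comes from a non-symmetric matrix.

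\subsection{Singular Subspace Estimation}

\begin{corollary}\label{cor:sub}
Under the hypothesis of Proposition~\ref{prop:indef}, there is an estimator $\hat U$ such that, for each $P\in\cP$, with probability at least $1-C/n$,
\[
\min_{W\in\bO_d}\|\hat U-UW\|_{2,\infty}\lesssim\sqrt{\rho(d+\log n)}/\lambda .
\]
\end{corollary}

In the setting of Corollary~\ref{cor:hom} this is $\sqrt{\kappa(d+\log n)/(\lambda n)}$. For $d\lesssim\log n$ it has the order of the subspace lower bound in \cite[Corollary 2]{yl}. Yan and Levin conjectured such a rate, up to logarithms, for the leading eigenvectors of $A$. Our estimator is a different one.

\section{Discussion}\label{sec:disc}

On the parameter range of \cite{yl}, Theorem~\ref{thm:main} determines the minimax rate with two exceptions. The first is the constant-factor window around each threshold, across which the rate jumps. The second is signature $(1,q)$ with $q\ge2$ and $\lambda\lesssim\sqrt n$, where Theorem~\ref{thm:lower} applies but we have no matching upper bound.

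Beyond that range, we do not settle very large dimensions that violate the hypotheses of Theorem~\ref{thm:main}, or sparse indefinite graphs with $\lambda$ between the ranges of (c) and (d). The estimator of Proposition~\ref{prop:indef} takes time exponential in $d$.

\appendix

\section{Proofs of the lower bounds}

We use Fano's inequality in the following form \cite{tsy}. Suppose that $K\ge3$ members of $\cP$ are pairwise $2s$ apart in $\dd$, and each has Kullback--Leibler divergence at most $\frac1{10}\log K$ from a common $P_0$. Then $\cR\ge s/4$. The divergence of $P$ from $P_0$ is at most $\sum_{i<j}(P-P_0)_{ij}^2/(P_{0,ij}(1-P_{0,ij}))$. Vertices not mentioned in a construction have zero rows.

\paragraph{A base model.}
Write $q=q_1+\dots+q_p$ with $q_k\le\lceil q/p\rceil$. Let $B(p,q,m)$ be block diagonal with $p$ components, the $k$-th consisting of $q_k+1$ classes of $m$ vertices. If $q_k=0$, all entries of the component equal $\rho$. Otherwise they equal $\rho$ between classes and $0$ within a class. The component has eigenvalue $\rho m(q_k\vee1)$ once and $-\rho m$ with multiplicity $q_k$. So $B(p,q,m)$ has signature $(p,q)$ and eigenvalue moduli in $[\rho m,\rho md/p]$. The positions $a_1,\dots,a_d$ of its classes satisfy $\|a_k\|^2\le2\rho$.

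Call two classes \emph{twins} if they lie in the same component, or if each is a whole component. The difference of their indicators is then an eigenvector, with eigenvalue $-\rho m$ or $\rho m$ respectively. There are at least $(d-1)/3$ disjoint pairs of twins.

\subsection{Theorem~\ref{thm:lower}: the logarithmic term}\label{app:log}

Start from $B(p,q,m)$ with $m=\lceil\lambda/\rho\rceil$, which uses at most $2n/9$ vertices. If $d\ge2$, let classes $1$ and $2$ be twins, and put $z=(a_1+a_2)/4$ and $v=a_1-a_2$. If $d=1$, put $z=a_1/4$ and $v=a_1$. Form $P_0$ by adding a set $H$ of $h=\lfloor\kappa m\wedge n/2\rfloor\ge3$ vertices at $z$. For $i\in H$, form $P_i$ by moving vertex $i$ to $z+\epsilon v$, where $0<\epsilon\le1/8$.

Each new position is a nonnegative combination of the $a_k$ with total weight at most $1/2$. So all entries lie in $[0,\rho]$. By Observation~\ref{obs}(i), the eigenvalue moduli lie between $\rho m$ and $\kappa\rho m/3+h\rho/2\le\kappa\rho m$. Thus $P_0,P_i\in\cP$.

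If $d\ge2$, then $v^TJz=0$, and the only edge probabilities that change are the $2m$ between $i$ and the twins. If $d=1$, at most $4m$ change. In both cases they lie in $[\rho/16,\rho/4]$ under $P_0$ and change by at most $\epsilon\rho$. So the divergence is at most $Cm\rho\epsilon^2$.

Let $i,j,k\in H$ be distinct. Under $P_j$ we have $x_i=x_k$. Under $P_i$,
\[
\|x_i-x_k\|^2\ge|(e_i-e_k)^TP_i(e_i-e_k)|=\epsilon^2|v^TJv|\ge\epsilon^2\rho .
\]
So $P_i$ and $P_j$ are $\epsilon\sqrt\rho/2$ apart. Take $\epsilon^2=c\min\{1,\log h/(m\rho)\}$. Since $m\rho\le\lambda+1$, Fano's inequality gives the logarithmic term.

\subsection{Theorem~\ref{thm:lower}: the dimension term}

A perturbation of one vertex can be absorbed by the rotation in $\dd$, so we perturb many vertices at once.

\begin{lemma}\label{lem:pack}
Let $\kappa\ge3$, $P_0\in\cP$, $\mu\in[\rho m/2,\rho m]$ and $\mu\le\frac32\lambda_d(P_0)$. Let $H,T_1,T_1',\dots,T_D,T_D'$ be disjoint sets, on each of which the rows of $P_0$ are identical, with $|T_k|=|T_k'|=m$ and $D\ge C$. Suppose that:
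\begin{itemize}
\item[(i)] the vectors $f_k=\one_{T_k}-\one_{T_k'}$ are eigenvectors with a common eigenvalue $\pm\mu$;
\item[(ii)] the entries between $H$ and all $T_k,T_k'$ equal $\pi\le\rho/2$, where $\pi\mu\ge\rho/30$, and the entries within $H$ lie in $[\rho/30,\rho/2]$;
\item[(iii)] $\Delta:=D\pi/\rho\le\mu$, and $|H|\ge2M+1$ where $M:=\lceil D\Delta/\mu\rceil\le D$.
\end{itemize}
Then $\cR^2\gtrsim\rho\Delta/\mu$.
\end{lemma}
\begin{proof}
Choose $X_{P_0}$ so that $D$ of its columns are $\sqrt{\mu/(2m)}\,f_k$. Its other columns are constant on $H$ and on each $T_k\cup T_k'$. Let $\gamma^2=c_1\pi/\mu$ with $c_1$ small, so that $D\gamma^2=c_1\rho\Delta/\mu\le c_1\rho$.

At least half of the matrices $\Theta\in\{\pm\gamma\}^{M\times D}$ satisfy $\|\Theta\|\le C\gamma\sqrt D$. A Hamming ball of radius $MD/4$ contains at most a fraction $e^{-MD/8}$ of all sign matrices. So we can choose at least $e^{MD/16}\ge3$ matrices that obey this norm bound and satisfy $\|\Theta-\Theta'\|_F\ge\gamma\sqrt{MD}$ pairwise. Form $X_\Theta$ by writing the rows of $\Theta$ and of $-\Theta$ into the $D$ chosen columns at $2M$ vertices of $H$.

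The modified columns remain orthogonal to the others, and their Gram matrix is $\mu I+2\Theta^T\Theta\preceq2\mu I$. By Observation~\ref{obs}(i), $X_\Theta$ is the embedding of $P_\Theta=X_\Theta JX_\Theta^T$, and the eigenvalue constraints hold. Entries between $H$ and the twins change by at most $\gamma\sqrt\rho\le\pi$. Entries within $H$ change by at most $c_1\rho$. Hence $P_\Theta\in\cP$, and its divergence from $P_0$ is at most
\[
CMD\gamma^2\mu/\pi+C\|\Theta\|^2\|\Theta\|_F^2/\rho\le Cc_1MD .
\]

Now suppose $\|X_{\Theta'}-X_\Theta W\|_{2,\infty}\le t$. Subtracting a row in $T_k'$ from a row in $T_k$ gives $\|e_k^T(W-I)\|\le2t/\sqrt\rho$ for each chosen coordinate $k$. Subtracting an unmodified row of $H$ from the modified rows then gives
\[
\|\Theta-\Theta'\|_F\le2t\sqrt M+2t\|\Theta\|\sqrt{D/\rho}\le Ct\sqrt M,
\]
because $D^2\gamma^2/\rho=c_1D\Delta/\mu\le M$. So $t\gtrsim\gamma\sqrt D$, and Fano's inequality applies.
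\end{proof}

Put $\Delta_*=\min\{d_\kappa,\lambda,(\kappa\lambda)^{2/3}\}$. We may assume that $\Delta_*$ exceeds a large constant, since otherwise Appendix~\ref{app:log} suffices. It remains to apply Lemma~\ref{lem:pack} with $\mu\asymp\lambda$ and $\Delta\asymp\Delta_*$.

\paragraph{Case $q=0$.}
Let $m=\lceil2\lambda/\rho\rceil$ and $\mu=\rho m/2$. Let $g$ be the largest even integer not exceeding $\kappa\wedge\Delta_*$, and let $b=\lfloor(d/g)\wedge(\Delta_*/g)^2\rfloor\ge1$. Then $\Delta_*/2\le g\sqrt b\le\Delta_*$.

Divide the first $gb$ coordinates into $b$ groups of size $g$. Place $m$ vertices at $\sqrt{\rho/2}\,(e_k+\one_G/(4\sqrt g))$ for each $k$ in a group $G$, and $m$ vertices at $\sqrt{\rho/2}\,e_k$ for each $k>gb$. The eigenvalues so far are $\mu$ and $\mu(1+\sqrt g/4)^2\le0.7\kappa\mu$. Pair the classes within groups, so that $D=gb/2$.

Place $|H|=2M+1$ vertices at $\frac15\sqrt{\rho/(gb)}\sum_{k\le gb}e_k$. Then $\rho/(30\sqrt b)\le\pi\le\rho/(5\sqrt b)$, so $\Delta\asymp\Delta_*$ and (ii) holds. Moreover $M\le1+\Delta_*^3/(g\lambda)\le3\kappa\lambda$. So $H$ raises $\lambda_1$ by at most $7\kappa\lambda/25\le0.3\kappa\mu$, and $P_0\in\cP$. The construction uses at most $dm+2d\le n$ vertices.

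\paragraph{Case $p=1\le q$.}
Use the matrix $P_0$ of Appendix~\ref{app:log}, with $D=\lfloor\Delta_*/4\rfloor$ pairs among the classes $3,\dots,d$. Here $\mu=\rho m$ and $\pi=\rho/2$, the entries within $H$ equal $\rho/8$, and $|H|\ge m\ge2D+1$.

\paragraph{Case $p\ge2$, $q\ge1$.}
Let $m=\lceil2\lambda/\rho\rceil$, $\mu=\rho m$ and $P_1=B(p-1,q-1,m)$. Its eigenvalue moduli lie in $[\mu,\frac23\kappa\mu]$. It has $D=\lfloor\Delta_*/10\rfloor$ disjoint pairs of twins with a common eigenvalue. Let $\pi=\rho/50$, and add new sets $H$ and $K$ of sizes $h=(2M+1)\vee\lceil m/D\rceil\le m$ and $Dm$. In all we use at most $2dm\le n$ vertices.

Let $r=\rho\one_K+r'$, where $r'$ equals $\pi$ on $H$ and on the chosen twins, and vanishes elsewhere. Put
\[
P_0=P_1+\one_Hr^T+r\one_H^T .
\]
Since $D\le m/20$ and $D^3\le(\kappa\lambda)^2/1000$, we have $1\le hD/m\le\frac49\kappa^2$. So $s=\|\one_H\|\|\rho\one_K\|=\mu\sqrt{hD/m}$ lies in $[\mu,\frac23\kappa\mu]$.

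Write $P_0=YJ'Y^T$ with $Y=[X_{P_1},\alpha\one_H,r/\alpha]$ and $\|\alpha\one_H\|^2=s$. Without $r'$, the columns of $Y$ would be orthogonal with squared norms in $[\mu,\frac23\kappa\mu]$. As $\|r'\|\le\|\rho\one_K\|/25$, including $r'$ changes each singular value by a factor within $1\pm1/25$. Hence $P_0\in\cP$ and $\lambda_d(P_0)\ge0.92\mu$. Conditions (i)--(iii) hold with $\Delta=D/50$. This completes the proof of Theorem~\ref{thm:lower}.

\subsection{Theorem~\ref{thm:main}: weak signals}\label{app:weak}

\paragraph{Part (b).}
By Theorem~\ref{thm:lower} we may assume $\lambda\ge1$, which forces $d\ge2$. Let $m=\lceil10^4\lambda^2/\rho\rceil$. On the vertices $0,\dots,m$ put $P_{ij}=\rho/2+y_iy_j$. Here $y_0=a\in\{0,\sqrt\rho/10\}$, and $y_j=\sigma_j\sqrt{2\lambda/m}$ for independent random signs $\sigma_j$. Add $d-2$ disjoint components of size $\lceil\lambda/\rho\rceil$ with all entries $\rho$. For small $c$ this uses at most $n$ vertices, and $\lambda_1\le(m+1)\rho\le\kappa\lambda$. With probability at least $1-4/m$ we have $|\sum_j\sigma_j|\le m/2$. In that case $\lambda_d\ge\lambda$, so $P\in\cP$.

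For either value of $a$, compare the mixture over $\sigma$ with the law in which $y=0$. Let $y'$ be an independent copy of $y$, $S=\sum_j\sigma_j\sigma_j'$ and $v=\frac\rho2(1-\frac\rho2)\ge\frac\rho4$. Then
\[
1+\chi^2=\E\prod_{i<j}\Bigl(1+\frac{y_iy_jy_i'y_j'}{v}\Bigr)
\le\E e^{2\langle y,y'\rangle^2/\rho}
\le e^{4a^4/\rho}\,\E e^{16S^2/(10^4m)}\le1.01 .
\]
So the two mixtures, conditioned on $|\sum_j\sigma_j|\le m/2$, are within $1/2$ in total variation. The two values $\sqrt{\rho/2+a^2}$ of $\|x_0\|$ differ by at least $c\sqrt\rho$. Observation~\ref{obs}(iii) gives $\cR\gtrsim\sqrt\rho$.

\paragraph{Part (d).}
Join a hub $0$ to $n'=\lfloor n/4\rfloor$ leaves with probabilities $r\in[0,\rho]^{n'}$. This star has eigenvalues $\pm\|r\|$, and $\|x_0\|^2=\|r\|$. Put $s=\rho\sqrt{n'}/2$. Since $n\ge18$, we have $s\ge\rho\sqrt n/5\ge\lambda$.

If $d>2$, let $\mu=\lambda\vee(2s/\kappa)\le s$. Add a disjoint copy of $B(p-1,q-1,\lceil\mu/\rho\rceil)$, scaled down so that its eigenvalue moduli lie in $[\mu,\kappa\mu]$. By \eqref{eq:H} and $d\le\kappa\sqrt n$, everything fits on $n$ vertices. The resulting matrix lies in $\cP$ whenever $s\le\|r\|\le2s$.

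Under the first hypothesis let $r_j=\rho/2$ for all $j$, so that $\|r\|=s$. Under the second let the $r_j$ be independent and uniform on $\{0,\rho\}$. The law of $A$ is exactly the same under both. Under the second, $\sqrt2s\le\|r\|\le2s$ with probability at least $1/2$. Hence $\|x_0\|$ cannot be estimated with expected error below $c\sqrt s$, and $\cR^2\gtrsim\rho\sqrt n$.

\section{Calibration between three groups}\label{app:cal}

Let $S_1,S_2,S_3$ partition the vertices. Let $V_t\in\R^{n\times d}$ be supported on the rows in $S_t$, with $\Gamma_t=V_t^TU$ invertible. For $s\ne t$ write
\[
M_{st}=V_s^TAV_t=\Gamma_s(\Lambda+\Delta_{st})\Gamma_t^T,
\]
and suppose that all $\|\Delta_{st}\|\le\delta\lambda$, where $\delta\le c$. Define
\[
K_1=I,\quad K_2=M_{13}M_{23}^{-1},\quad K_3=M_{12}M_{32}^{-1},\quad \bar M=\sym(M_{12}M_{32}^{-1}M_{31}).
\]
Since $\|\Lambda^{-1}\|\le1/\lambda$, expanding the products gives
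\begin{equation}\label{eq:cal}
K_t\Gamma_t=\Gamma_1(I+\Delta_t'\Lambda^{-1}),\qquad
\bar M=\Gamma_1(\Lambda+\Delta)\Gamma_1^T,\qquad
\|\Delta_t'\|,\|\Delta\|\le C\delta\lambda .
\end{equation}

\begin{lemma}\label{lem:cal}
Let $G$ be an invertible matrix such that $\hat\Lambda=G\bar MG^T$ is diagonal with its positive entries first, and put $T=G\Gamma_1$. Suppose that $q=0$ or that $T^TT=I+O(\delta)$. Then there is $W\in\bO_p\times\bO_q$ such that, for all $i$ and $t$ and every $y=\Gamma_t(\Lambda u_i+\xi)$,
\[
\bigl\|J|\hat\Lambda|^{-1/2}GK_ty-Wx_i\bigr\|\lesssim\delta\|x_i\|+\|\xi\|/\sqrt\lambda .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:cal}, $\hat\Lambda=T(\Lambda+\Delta)T^T$ has signature $(p,q)$. Also $GK_ty=T(\Lambda u_i+\xi')$ with $\|\xi'\|\lesssim\|\xi\|+\delta\lambda\|u_i\|$. Put $F=|\hat\Lambda|^{-1/2}T|\Lambda|^{1/2}$. Then
\[
J|\hat\Lambda|^{-1/2}GK_ty=JF(Jx_i+|\Lambda|^{-1/2}\xi'),\qquad F(J+O(\delta))F^T=J .
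\]
It suffices to show that $F$ is within $C\delta$ of $\bO_p\times\bO_q$. For $q=0$ this follows from the second identity.

For $q\ge1$ we have $\hat\Lambda^{-1}T\Lambda=T^{-T}(\Lambda+\Delta)^{-1}\Lambda=T+O(\delta)$. In terms of $F$, this reads
\[
J|\hat\Lambda|^{-1/2}F|\Lambda|^{1/2}J=|\hat\Lambda|^{1/2}F|\Lambda|^{-1/2}+O(\delta).
\]
So each off-diagonal block $Z$ of $F$ satisfies $\|SZR^{-1}+S^{-1}ZR\|\le C\delta$ for some positive definite $S,R$. The arithmetic--geometric mean inequality \cite{bd} states that this norm is at least $2\|Z\|$. Thus the block-diagonal part $F_0$ satisfies $\|F-F_0\|\le C\delta$ and $\|F_0JF_0^T-J\|\le C\delta(1+\|F_0\|^2)$. This gives $\|F_0\|\le2$, and then each block of $F_0$ is within $C\delta$ of an orthogonal matrix.
\end{proof}

\section{Proof of Proposition~\ref{prop:def}}

\paragraph{The estimator.}
Assign the vertices independently and uniformly to nine cells, three in each group $S_t$. Within a group, index the cells by $a\in\mathbb Z_3$ and let $A_{ab}$ be the corresponding blocks of $A$. Let $V_t$, supported on cell $0$, be a basis of the invariant subspace of $A_{01}A_{12}A_{20}$ that belongs to its $d$ eigenvalues of largest modulus.

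For each vertex $i$, compute $\bar M^{-1/2}K_tV_t^TAe_i$ for the two groups $S_t$ not containing $i$. Let $\hat x_i$ be the \emph{shorter} of these two vectors, projected onto the ball of radius $\sqrt\rho$. Output $0$ if any step is undefined. The loss is at most $2\sqrt\rho$, so we may discard events of probability $O(L/\lambda)$.

\paragraph{Standing inequalities.}
Put $N=\epsilon\lambda^2$ and $r=\lceil10\log(2+\lambda/\rho)\rceil\le10L$. The constants in Lemmas~\ref{lem:power} and~\ref{lem:row} do not depend on $\epsilon$. We choose $\epsilon$ small in terms of them, and then $C_0$ large. Then $r\le\lambda$, $d\le\lambda^2$, $\lambda+r(r+1)\le N$, and
\begin{equation}\label{eq:stand}
\lambda_1\le N,\qquad \tr P\le LN,\qquad \|\ell\|_\infty\le\rho/\lambda,\qquad \|X^T\ell\|\le\sqrt\rho\,L .
\end{equation}
For the second inequality, $\tr P\le d\lambda_1\le L\lambda^2/C_0$ both when $d\le\kappa$ and when $d>\kappa$. For the last, $\ell^TP\ell\le\rho d^2\wedge\lambda_1\|\ell\|^2\le\rho d_\kappa^2$.

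Let $U_a$ be $U$ with the rows outside cell $a$ set to zero. By the matrix Chernoff bound \cite{tropp}, all nine cells satisfy $U_a^TU_a\succeq I/18$, except with probability $9de^{-\lambda/72}\le C/\lambda$. We condition on such a partition.

Fix a group. Let $E$ equal $A-P$ on its blocks $(0,1),(1,2),(2,0)$ and vanish elsewhere. The entries of $E$ are independent and centered, and $\E|E_{ij}|^m\le P_{ij}$ for $m\ge2$.

\subsection{Sums over walks}

The \emph{shape} of a tuple of walks is the pattern of coincidences among their vertices. It determines a directed graph $\cH$, with $v(\cH)$ vertices. Call a shape \emph{admissible} if every edge is traversed at least twice. The expected product of the entries of $E$ along the walks vanishes for other shapes. For an admissible shape, its modulus is at most the product of $P$ over the distinct edges. A \emph{labeling} is a map $\varphi$ from the vertices of $\cH$ to $[n]$, and $P_e$ denotes the entry of $P$ at the labels of the edge $e$.

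\begin{lemma}\label{lem:ear}
Let $\cH'$ be a subgraph of $\cH$ such that every vertex of $\cH$ can reach $\cH'$ and be reached from it. Let $D_v$ be nonnegative diagonal matrices. For any fixed labels on $\cH'$, summing over the remaining labels gives
\[
\sum_\varphi\prod_{e\notin\cH'}P_e\prod_{v\notin\cH'}(D_v)_{\varphi(v)\varphi(v)}\le\prod_{v\notin\cH'}\|X^TD_vX\| .
\]
\end{lemma}
\begin{proof}
While some vertex is missing from the current subgraph, take an edge leaving the subgraph followed by a shortest path back, and add this path. At the end, bound $P_e$ by $1$ on all unused edges. Now sum over the interior labels of the added paths, in reverse order. A path whose endpoints have labels $i,j$ contributes $x_i^T\prod_v(X^TD_vX)\,x_j$, and $\|x_i\|\|x_j\|\le1$.
\end{proof}

We count shapes by comparison, following \cite{bvh}. Let $Y$ be an $m\times m$ matrix of independent entries, equal to $2$ with probability $1/3$ and to $-1$ otherwise. The entries are centered and all their higher moments are at least $1$. Also $(\E\|Y\|^s)^{1/s}\le C\sqrt{m+s}$ for $s\ge1$ \cite[Theorem 4.4.5]{ver}.

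An admissible pair of walks of length $k$ has at most $k+2$ vertices. Taking $m=2k+2$, we get $\sum_\cH k^{v(\cH)}\le\E(\one^TY^k\one)^2\le(Ck)^k$. Hence, for such pairs and $1\le k\le N$,
\begin{equation}\label{eq:count}
\sum_{\cH:\,v(\cH)\le k+j}N^{v(\cH)}\le C^kN^{k+j},\qquad j=0,1 .
\end{equation}

\subsection{Powers of the noise}

\begin{lemma}\label{lem:power}
There is an event $\cG$ determined by $E$, with $\Pr(\cG^c)\le CL/\lambda$, on which $E$ has spectral radius at most $C\sqrt N$, and for which the following holds. For all $k\ge1$ and every fixed matrix $Z$ with $n$ rows, whose squared row norms form the vector $z$,
\begin{equation}\label{eq:power}
\E\,\one_\cG\|Z^TE^kU\|_F^2\le(CN)^k\bigl(L\|X^Tz\|/N+L^2\|z\|_\infty/\lambda\bigr).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: $k\le\lambda$.} Expand the squared norm over pairs of walks, from $a$ to $b$ and from $a'$ to $b'$. The endpoint weight has modulus at most $\frac14(z_a+z_{a'})(\ell_b+\ell_{b'})$. Consider an admissible shape.

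Suppose first that some edge joins two strong components. A walk uses such an edge at most once, so both walks use all such edges. Hence $a,a'$ lie in one strong component, $b,b'$ lie in another, and $v(\cH)\le k+1$. For each of the four terms of the weight, let $\cH'$ be a directed path between the two endpoints involved. If it has $j$ edges, it contributes $z^TP^j\ell\le\|X^Tz\|N^{j-1}L$. By Lemma~\ref{lem:ear}, the shape contributes at most $L\|X^Tz\|N^{v(\cH)-2}$.

Otherwise $\cH$ is a disjoint union of at most two strongly connected graphs, and $v(\cH)\le k$. Let $\cH'$ consist of one cycle from each. Since $\tr P^j\le LN^j$, the shape contributes at most $\|z\|_\infty\|\ell\|_\infty L^2N^{v(\cH)}$.

Summing with \eqref{eq:count} proves \eqref{eq:power} for $k\le\lambda$, even without $\one_\cG$. Pairs of closed walks always fall in the second case, so also
\begin{equation}\label{eq:trace}
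\E(\tr E^k)^2\le L^2(CN)^k\qquad(k\le\lambda).
\end{equation}

\emph{Step 2: the event $\cG$.} Let $f(w)=\det(I-wE)$ and $h(w)=\sum_{k\le\lambda}w^k\tr(E^k)/k$. Let $w_0=1/(C_1\sqrt N)$ with $C_1$ large. The determinant is a sum of orthogonal monomials, indexed by vertex-disjoint unions $\cC$ of directed cycles. Write $|\cC|$ for the number of edges. For $|w|\le2w_0$,
\begin{equation}\label{eq:cyc}
\E|f(w)|^2\le\sum_\cC(4|w|^2)^{|\cC|}\prod_{e\in\cC}P_e\le\exp\Bigl(\sum_{j\ge1}(4|w|^2)^j\tr P^j\Bigr)\le e^L .
\end{equation}
By Cauchy--Schwarz on the Taylor coefficients, $\E\sup_{|w|\le w_0}|f|^2\le2e^L$. By \eqref{eq:trace}, $\E\sup_{|w|\le w_0}|h|\le L$. Let $\cG$ be the event that $|f|\le e^\lambda$ and $|h|\le\lambda$ on $|w|\le w_0$. Then $\Pr(\cG^c)\le CL/\lambda$.

On $\cG$, the function $fe^h-1$ is bounded by $2e^{2\lambda}$ on this disc, and it has a zero of order greater than $\lambda$ at the origin. By the Schwarz lemma, it is at most $1/2$ in modulus on $|w|\le w_1:=e^{-4}w_0$. So $|f|\ge e^{-\lambda}/2$ there, and the spectral radius of $E$ is less than $1/w_1$.

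\emph{Step 3: $k>\lambda$.} Consider the polynomial $\Omega(w)=f(w)Z^T\bigl((I-wE)^{-1}-I\bigr)U$. By Cramer's rule it is a sum of orthogonal monomials of two kinds. Those of the first kind consist of a self-avoiding path, from $a$ to $b\ne a$, and a disjoint $\cC$. Their coefficient has squared Frobenius norm $z_a\ell_b$. Those of the second kind consist of $\cC$ alone. Their coefficient is $\pm\sum_{j\in\cC}Z^Te_ju_j^T$, of squared norm at most $4^{|\cC|}\|z\|_\infty/\lambda$. By \eqref{eq:cyc}, for $|w|=w_1$,
\[
\E\|\Omega(w)\|_F^2\le e^L\Bigl(\sum_{j\ge1}w_1^{2j}z^TP^j\ell+\frac{\|z\|_\infty}\lambda\Bigr)
\le e^L\Bigl(\frac{L\|X^Tz\|}N+\frac{\|z\|_\infty}\lambda\Bigr).
\]
On $\cG$, the matrix $Z^TE^kU$ is the $k$-th Taylor coefficient of $\Omega/f$. So Parseval's identity bounds the left side of \eqref{eq:power} by $4e^{2\lambda}w_1^{-2k}$ times the last expression. For $k>\lambda$ we have $4e^{2\lambda+L}\le C^k$.
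\end{proof}

Take $Z=\diag(Py)^{1/2}$ with $y\ge0$. Then $\|X^Tz\|\le N\|X^Ty\|$ and $\|z\|_\infty\le\|X^Ty\|$, so
\begin{equation}\label{eq:weighted}
\sum_j(Py)_j\,\E\,\one_\cG\|e_j^TE^kU\|^2\le(CN)^kL\|X^Ty\| .
\end{equation}
By \eqref{eq:stand}, this also holds for $k=0$.

\begin{lemma}\label{lem:row}
Let $i$ lie outside the group, let $\zeta$ be row $i$ of $A-P$ restricted to cell $0$, and put $\alpha_i=\|x_i\|/\sqrt\rho\le1$. For $0\le k\le r$,
\[
\E\|\zeta^TE^kU\|^{2r}\le\alpha_i(C\rho L)^r(CN)^{rk}.
\]
\end{lemma}
\begin{proof}
For $\theta\in\R^n$ put $\phi(\theta)=\|X^T\theta^2\|^{1/2}$ and $\beta^2=\sqrt\rho\,\phi(\theta)^2+r\|\theta\|_\infty^2$. We first prove
\begin{equation}\label{eq:scalar}
\E(\zeta^TE^k\theta)^{2r}\le\alpha_i(Cr\beta^2)^r(CN)^{rk}.
\end{equation}
Define $b_0=N$, $b_1=\beta\sqrt N$, and $b_m=\beta^2(\beta/\sqrt r)^{m-2}$ for $m\ge2$. Then
\begin{equation}\label{eq:b}
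\|X^T\diag(|\theta|^m)X\|\le b_m\quad(m\ge0),\qquad
\sqrt\rho\,\|X^T|\theta|^m\|\le b_m\quad(m\ge2).
\end{equation}
For $m=2$, the first norm is the spectral radius of the nonnegative matrix $P\diag(\theta^2)$, whose row sums are at most $\beta^2$. The case $m=1$ follows by Cauchy--Schwarz. The cases $m>2$ follow from $\|\theta\|_\infty\le\beta/\sqrt r$ and the nonnegativity of $P$.

Expand \eqref{eq:scalar} over $2r$ walks of length $k+1$, which start at the root $i$ and never return to it. In an admissible shape, let $m_v$ be the number of walks ending at $v$. We claim that the shape contributes at most $\alpha_i\prod_{v\ne\mathrm{root}}b_{m_v}$.

Call a strong component a sink if no edge leaves it. At least two walks enter each sink, and they end there. Suppose a sink has no vertex with $m_v\ge2$. Then it has two vertices with $m_v=1$. By $2|\theta_j\theta_{j'}|\le\theta_j^2+\theta_{j'}^2$ and $b_1^2=b_0b_2$, we may replace these two exponents by $2$ and $0$. So we may choose in each sink a terminal vertex with $m_v\ge2$.

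Build $\cH'$ from the root by attaching, for each terminal in turn, a directed path to it whose vertices are all new except the first. Apply Lemma~\ref{lem:ear}, and then sum over these paths in reverse order. A path that starts at label $j$ and ends at the terminal $\tau$ contributes
\[
x_j^T\prod_v\bigl(X^T\diag(|\theta|^{m_v})X\bigr)\,X^T|\theta|^{m_\tau}\le\alpha_j\,b_{m_\tau}\prod_vb_{m_v},
\]
by \eqref{eq:b}, where $v$ runs over its interior vertices. The first path has $j=i$, which proves the claim.

To sum over shapes, let $\tilde\theta$ have $\lceil N\rceil+r(k+1)$ entries equal to $\beta/\sqrt N$ and $2r$ entries equal to $\beta/\sqrt r$. Its dimension is at most $CN$, and $\|\tilde\theta\|\le C\beta$. Take $Y$ of this dimension, and let $\tilde\zeta$ be an independent copy of a row of $Y$.

A shape has at most $r(k+1)$ non-root vertices, of which at most $r$ have $m_v\ge2$. Label these injectively by indices of the second kind, and the others by indices of the first kind. Each vertex has at least $r$, respectively $N$, choices. Therefore
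\[
\sum_\cH\prod_{v\ne\mathrm{root}}b_{m_v}\le\E(\tilde\zeta^TY^k\tilde\theta)^{2r}\le(Cr)^r\|\tilde\theta\|^{2r}\,\E\|Y\|^{2rk},
\]
where the last step is Hoeffding's inequality given $Y$. This proves \eqref{eq:scalar}.

Now take $\theta=Ug$ with $g\sim\mathcal N(0,I_d)$. Averaged over $g$, the left side of \eqref{eq:scalar} is at least $(r/e)^r\,\E\|\zeta^TE^kU\|^{2r}$. It remains to show that $\E\beta^{2r}\le(C\rho L)^r$.

Because $P$ is nonnegative and $(\theta+\theta')^2\le\theta^2/t+\theta'^2/(1-t)$ for $0<t<1$, the function $\phi$ is a seminorm. It satisfies $\phi(\theta)\le\rho^{1/4}\|\theta\|$, and $\E\phi(Ug)^4\le3\ell^TP\ell\le3\rho L^2$. Gaussian concentration gives $\E\phi(Ug)^{4r/2}\le(C\sqrt\rho\,L)^r$. Finally,
\[
\E\|Ug\|_\infty^{2r}\le(2r)^r\sum_j\ell_j^r\le(d\lambda/\rho)(2r\rho/\lambda)^r\le(C\rho)^r .
\]
Since $r\le10L$, the bound on $\E\beta^{2r}$ follows.
\end{proof}

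\subsection{The invariant subspace}

Put $\tau=36/\lambda$. Let $\cG'$ be the part of $\cG$ on which
\begin{equation}\label{eq:good}
\sum_{k\ge1}\tau^k\max_a\|U_a^TE^kU\|<1/36 .
\end{equation}
By \eqref{eq:power} with $Z=U_a$, the left side, restricted to $\cG$, has expectation at most $CL/\lambda$. So $\cG'$ fails with probability $O(L/\lambda)$.

\begin{lemma}\label{lem:inv}
On $\cG'$, the matrix $\Gamma_t$ is invertible, and $\tilde V_t=V_t\Gamma_t^{-T}$ satisfies
$\|y^T\tilde V_t\|\le36\sum_{k\ge0}\tau^k\|y^TE^kU\|$ for every $y$ supported on cell $0$.
\end{lemma}
\begin{proof}
Let $B=E+\sum_aU_a\Lambda U_{a+1}^T$, which is $A$ restricted to the three cyclic blocks. For $d\times d$ matrices $\Psi_0,\Psi_1,\Psi_2$ of norm at most $\tau$, put
\[
R_a=\sum_{k\ge0}E^kU_{a+k}\Psi_{a+k-1}\cdots\Psi_a=U_a+ER_{a+1}\Psi_a .
\]
The series converges because $\epsilon$ is small. By \eqref{eq:good}, $\sigma_{\min}(U^TR_a)\ge1/36$. So $\Psi_a\mapsto(U^TR_{a+1})^{-1}\Lambda^{-1}$ maps this set of triples continuously into itself, and Brouwer's theorem gives a fixed point. At the fixed point, $BR_{a+1}\Psi_a=R_a$. Thus $R_0$ spans a $d$-dimensional invariant subspace of $A_{01}A_{12}A_{20}$, with eigenvalues of modulus at least $\tau^{-3}$.

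We check that there are no other eigenvalues this large. Write $B-E=\mathcal U\mathcal L\,\mathcal U^T$ with $\mathcal U=[U_0,U_1,U_2]$, so that $\|\mathcal L^{-1}\|=1/\lambda$. On $|w|\le\tau$,
\[
\det(I-w^3A_{01}A_{12}A_{20})=\det(I-wB)=f(w)\det\mathcal L\,\det\Bigl(\mathcal L^{-1}-\sum_{k\ge0}w^{k+1}\mathcal U^TE^k\mathcal U\Bigr),
\]
and $f$ has no zeros there. On $|w|=\tau$ we have $\sigma_{\min}(\mathcal L^{-1}-w\,\mathcal U^T\mathcal U)\ge\tau/36$. By \eqref{eq:good}, the terms with $k\ge1$ have total norm less than $\tau/36$. Scale these terms continuously to zero and apply the argument principle. The last determinant then has as many zeros in the disc as a polynomial of degree $3d$ does, hence at most $3d$.

So at most $d$ eigenvalues have modulus at least $\tau^{-3}$. It follows that $V_t$ and $R_0$ have the same span, and $\tilde V_t=R_0(U^TR_0)^{-1}$.
\end{proof}

\subsection{Completing the proof}

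\emph{Calibration.} Let $\nu_{t,j}=\E\,\one_{\cG'}\|e_j^T\tilde V_t\|^2$, where $\cG'$ is the event for group $t$. Lemma~\ref{lem:inv}, Cauchy--Schwarz and \eqref{eq:weighted} give $y^TP\nu_t\le CL\|X^Ty\|$ for all $y\ge0$. Taking $y=\nu_t$ gives $\|X^T\nu_t\|\le CL$.

The three factors of $\Delta_{st}=\tilde V_s^T(A-P)\tilde V_t$ depend on disjoint sets of edges. So its second Frobenius moment, restricted to the good events, is at most $\nu_s^TP\nu_t\le CL^2$. By Markov's inequality, Appendix~\ref{app:cal} applies with $\delta=\sqrt{L/\lambda}$, except with probability $O(L/\lambda)$.

\emph{Rows.} For $i\notin S_t$ we have $V_t^TAe_i=\Gamma_t(\Lambda u_i+\tilde V_t^T\zeta)$. On the good events,
\[
\|\tilde V_t^T\zeta\|\le36\,\Xi_{it},\qquad \Xi_{it}=\one_\cG\sum_{k\ge0}\tau^k\|\zeta^TE^kU\| .
\]
Apply Markov's inequality to the $k$-th term at level $C2^{-k}\sqrt{\rho L}$. For $k\le r$, Lemma~\ref{lem:row} gives probability at most $\alpha_ie^{-r}2^{-k}$. For $k>r$, inequality \eqref{eq:weighted} with $y=e_i$ gives at most $\alpha_i\rho^{-1/2}e^{-k}$. Hence
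\begin{equation}\label{eq:tail}
\Pr\bigl(\Xi_{it}>C\sqrt{\rho L}\bigr)\le C\alpha_i(\rho/\lambda)^9 .
\end{equation}

Put $\eta=\sqrt{\rho L/\lambda}$. We have $\sum_i\alpha_i^2=\tr P/\rho\le\lambda^3/\rho$, so at most $\lambda^4/\rho$ vertices have $\|x_i\|\ge\eta$. By \eqref{eq:tail}, except with probability $C/\lambda$, both variables $\Xi_{it}$ of each such vertex are at most $C\sqrt{\rho L}$.

The two variables $\Xi_{it}$ of any vertex are independent. So the probability that some vertex has both of them large is at most $C(\rho/\lambda)^{18}\sum_i\alpha_i^2\le C/\lambda$.

Now apply Lemma~\ref{lem:cal} with $G=\bar M^{-1/2}$. If $\|x_i\|\ge\eta$, both candidates for $\hat x_i$ are within $C\eta$ of $Wx_i$. If $\|x_i\|<\eta$, one candidate has norm at most $C\eta$, and therefore so does the shorter one. In both cases $\|\hat x_i-Wx_i\|\le C\eta$. \qed

\section{Proof of Proposition~\ref{prop:indef} and Corollary~\ref{cor:sub}}

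Put $L=d+\log n$ and $\delta=C\sqrt L/\lambda$. Observation~\ref{obs}(ii) gives $\ell_i\le n\rho^2/\lambda^2\le\rho/C_0^2$ and $\|x_i\|^2\le\rho\lambda$. Also $d=\sum_i\ell_i\le n\rho/C_0^2$, so $\delta$ is small. We project the final rows onto the ball of radius $\rho\sqrt{n/\lambda}$, so we may discard events of probability $O(1/n)$.

Let $\cE=A-P$, and let $\Pi_t$ be the coordinate projection onto $S_t$. By \cite[Theorem 5.2]{lr}, $\|\cE\|\le C\sqrt{n\rho+\log n}\le C\lambda/C_0$ with probability at least $1-1/n$.

\subsection{Choosing the partition}

The $\ell_i$ may be of constant order, so a single random partition need not work. We use the following theorem of Br\"and\'en and, independently, Cohen \cite[Theorems 1.3 and 1.4]{br}, which extends \cite{mss}. Positive semidefinite matrices of trace at most $\epsilon$ that sum to $I$ can be divided into three sets, each with a sum of norm at most $(3^{-1/2}+\sqrt\epsilon)^2$. For $\epsilon=10^{-3}$, each of the three sums is then at least $I/4$.

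\begin{lemma}\label{lem:family}
There is a random family of at most $ne^{Cd}$ partitions, whose law depends only on $n$ and $d$, with the following property. If $\|\ell\|_\infty\le\epsilon/2$, then with probability at least $1-2^{-n}$ some member has $U^T\Pi_tU\succeq I/4$ for $t=1,2,3$.
\end{lemma}
\begin{proof}
Give the vertices independent uniform labels in $[0,1]$. Starting from $[0,1]$, bisect each dyadic interval whose vertices have $\sum\ell_j>\epsilon$. In such an interval, $\sum_{j\ne k}\ell_j\ell_k>\epsilon^2/2$. At depth $h$, this sum has expectation at most $4^{-h}d^2$. So the expected number of bisections is at most $\sum_h2^h\wedge Cd^22^{-h}\le Cd$.

With probability at least $1/2$, the resulting binary tree therefore has at most $C'd$ leaves. Apply the theorem above to the matrices $\sum_ju_ju_j^T$ of the leaves. It shows that some $3$-coloring of the leaves is a good partition. There are at most $e^{Cd}$ binary trees with at most $C'd$ colored leaves. Include the partitions given by all of them, for $n$ independent labelings.
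\end{proof}

Let $\check U$ hold the eigenvectors of $A$ for its $d$ eigenvalues of largest modulus. Choose the member of the family that maximizes $\min_t\lambda_{\min}(\check U^T\Pi_t\check U)$. By the Davis--Kahan theorem, $\|\check U\check U^T-UU^T\|\le C/C_0$. So the chosen partition has $U^T\Pi_tU\succeq I/5$.

For each partition in the family, let $V_t$ hold the corresponding $d$ orthonormal eigenvectors of $\Pi_tA\Pi_t$. For the chosen partition, the nonzero eigenvalues of $\Pi_tP\Pi_t$ have modulus at least $\lambda/5$. Davis--Kahan then gives $\sigma_{\min}(\Gamma_t)\ge1/3$.

\subsection{Estimating the positions}

Fix a partition with all $|S_t|\ge d$, and condition on the edges inside its groups. Let $C_2$ be any constant. By Hoeffding's inequality and a net of size $9^{2d}$, with probability at least $1-e^{-C_2L}$, all distinct $r,s,t$ satisfy
\begin{equation}\label{eq:hoef}
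\|V_s^T\cE V_t\|+\|U^T\Pi_r\cE V_t\|\lesssim\sqrt L,\qquad
\|V_s^T\cE\Pi_r\cE V_t\|\lesssim\sqrt L\,\|\cE\| .
\end{equation}
For the second bound, condition also on the edges between $S_r$ and $S_t$.

For each $i$, fix a group $S_t$ not containing $i$. For $\theta$ in a $\frac12$-net of the unit sphere of size $5^d$, put $v=V_t\theta$ and
\[
m_\theta=\sum_jv_jA_{ji}\,\one\{|v_j|\le\sqrt{\rho/L}\}.
\]
As an estimate of $v^TPe_i$, this has bias at most $\rho\sum_jv_j^2\sqrt{L/\rho}=\sqrt{\rho L}$. By Bernstein's inequality, it is within $C\sqrt{\rho L}$ of its mean for all $i$ and $\theta$, with probability at least $1-e^{-C_2L}$. Let $y_i$ minimize $\max_\theta|\theta^Ty-m_\theta|$. Then
\begin{equation}\label{eq:rob}
\|y_i-\Gamma_t\Lambda u_i\|\lesssim\sqrt{\rho L}.
\end{equation}

For large $C_2$, a union bound makes \eqref{eq:hoef} and \eqref{eq:rob} hold for the whole family, and hence for the chosen partition. In particular, $\|\Delta_{st}\|\le\delta\lambda$.

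It remains to construct the matrix $G$ of Lemma~\ref{lem:cal}. For $r\ne t$, equation \eqref{eq:cal} gives
\[
Z_{rt}:=\bar M^{-1}K_tV_t^TA\Pi_r=\Gamma_1^{-T}\bigl[(I+O(\delta))U^T+O(1/\lambda)V_t^T\cE\bigr]\Pi_r .
\]
Put $Q=\sym\sum_rZ_{rs}Z_{rt}^T$, where $s<t$ are the two indices other than $r$. By \eqref{eq:hoef} and $\sum_rU^T\Pi_rU=I$, we have $\Gamma_1^TQ\Gamma_1=I+O(\delta)$.

Let $G=O^TQ^{1/2}$, where the orthogonal matrix $O$ diagonalizes $Q^{1/2}\bar MQ^{1/2}$ with the positive eigenvalues first. Then $T^TT=I+O(\delta)$. By Lemma~\ref{lem:cal} and \eqref{eq:rob}, the estimates $\hat x_i=J|\hat\Lambda|^{-1/2}GK_ty_i$ satisfy
\[
\|\hat x_i-Wx_i\|\lesssim\delta\sqrt{\rho\lambda}+\sqrt{\rho L/\lambda}\lesssim\sqrt{\rho L/\lambda}.
\]
This proves Proposition~\ref{prop:indef}.

For Corollary~\ref{cor:sub}, put $\hat u_i=\hat\Lambda^{-1}GK_ty_i=T^{-T}(\Lambda+\Delta)^{-1}(\Lambda u_i+\xi')$, with $\xi'$ as in the proof of Lemma~\ref{lem:cal}. The matrix $T^{-T}$ is within $C\delta$ of an orthogonal matrix, $\|u_i\|\le\sqrt\rho$, and $\|\xi'\|\lesssim\sqrt{\rho L}$. So after rotation the error is at most $C\sqrt{\rho L}/\lambda$. \qed

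\end{document}
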